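\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Paolini and Quadrellaro: if a Coxeter diagram $D$ has no spherical subdiagram of rank $3$ and has a label other than $2$, then isomorphism of countable thick buildings of type $D$ is Borel complete. This includes the case of generalised $n$-gons, for all $n\geq 3$. The proof codes a tree into a chamber system, completes it freely, and passes to the universal cover. The coding is the same for every $n$, and every step respects isomorphisms.
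\end{abstract}

\title[A short proof of Borel completeness for buildings]{A short proof of the Borel completeness of buildings with no spherical residues of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The thick irreducible spherical buildings of rank at least $3$ were classified by Tits \cite{tits_book}. When there are no spherical residues of rank $3$ the picture is very different: such buildings can be constructed freely, as Tits indicated in \cite{tits_local} and Ronan proved in \cite{ronan}. Descriptive set theory gives a precise sense in which they cannot be classified. A class of structures with domain $\omega$ is \emph{Borel complete} \cite{friedman} if there is a Borel map from the graphs with domain $\omega$ to the class such that two graphs are isomorphic exactly when their images are. Paolini \cite{pao} proved that projective planes are Borel complete, and Paolini and Quadrellaro \cite{PQ} extended this as follows. As in their paper, diagrams have finite rank and buildings are thick.

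\begin{theorem*}
Let $D$ be a Coxeter diagram which has no spherical subdiagram of rank $3$ and has at least one label in $[3,\infty]$. Then the buildings of type $D$ with domain $\omega$ are Borel complete. In particular, so are the generalised $n$-gons with domain $\omega$, for each $3\leq n<\omega$.
\end{theorem*}

The argument in \cite{PQ} first codes trees into generalised $n$-gons. It uses four families of finite configurations ($n=3$, $n=4$, larger odd $n$, larger even $n$) and determines all their copies in the resulting polygon. These polygons are then inserted as residues in Ronan's construction. That construction involves choices at every stage, and in general a building is not determined by its rank $2$ residues. On this route one must therefore also control the choices, so that isomorphic trees give isomorphic buildings.

Our proof rests on two observations. First, the configurations need not be designed or recognised. Any finite $3$-regular bipartite graph of large girth, attached at every vertex of a tree, makes the tree visible in the free completion. Second, all rank $2$ residues of a chamber system can be freely completed at the same time, because a chamber added for one pair of types lies on no cycle for any other pair. A single completion thus gives both the polygons and a chamber system of type $D$, whose universal cover is a building. When all labels are $2$ or $\infty$, a short construction with free products replaces the completion. No step depends on choices, and the proof applies whether or not isomorphisms are required to preserve types.

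Beyond basic definitions and standard facts, we quote two results: the Borel completeness of trees \cite{friedman}, and Tits's covering theorem for chamber systems \cite{tits_local}, which we use only to recognise a building. We use no result of \cite{PQ} or \cite{ronan}.

Several of the ideas are taken from earlier work. Free completions are due to Hall \cite{hall} for planes and to Tits \cite{tits} for polygons. Recovering the starting point of a completion from its finite confined configurations is Hall's argument, and it is also the basis of \cite{pao,PQ}. The plan of constructing a geometry freely and then covering it by a building is Tits's. Struyve \cite{struyve} carried out the free construction for incidence geometries, and the two operations in our Construction~\ref{completion} are analogues of his Procedures A and B. Our treatment of the right-angled case is close in spirit to Davis's construction of buildings from covering spaces \cite{davis}.

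\section{Preliminaries}

\subsection{Generalised polygons}

We allow graphs to have parallel edges; two such edges form a cycle of length $2$. The \emph{valency} of a vertex is the number of edges at it, and a \emph{leaf} is a vertex of valency $1$. A \emph{tree} is a connected graph without cycles.

\begin{definition}
A graph is \emph{thick} if all its valencies are at least $3$, and \emph{biregular} if any two vertices at distance $2$ have the same valency. The \emph{core} of a graph is the union of its finite thick subgraphs. In particular, a forest has empty core.
\end{definition}

\begin{definition}
For $2\leq m\leq\infty$, a \emph{partial $m$-gon} is a bipartite graph with no cycle of length less than $2m$. For finite $m$, a \emph{generalised $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$. A \emph{generalised $\infty$-gon} is a tree in which all valencies are at least $2$.
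\end{definition}

\begin{lemma}\label{criterion}
Let $2\leq m<\infty$. A connected thick partial $m$-gon with no two vertices at distance $m+1$ is a generalised $m$-gon.
\end{lemma}

\begin{proof}
The diameter is at most $m$. By thickness and the absence of short cycles, there is a path $v_0,\dots,v_{m+1}$. We have $d(v_0,v_m)=m$, as otherwise there would be a cycle of length less than $2m$. By parity $d(v_0,v_{m+1})\leq m-1$, which gives a cycle of length at most $2m$.
\end{proof}

The following is classical (cf.~\cite{erdos}); we include the usual argument.

\begin{lemma}\label{girth}
For each $3\leq n<\omega$ there is a finite connected partial $n$-gon $H$ in which every vertex has valency $3$.
\end{lemma}

\begin{proof}
The group $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ has a free subgroup of index $2$, so it is residually finite. Hence it has a normal subgroup of finite index whose non-trivial elements all have even length at least $2n$. Let $H$ be the Cayley graph of the quotient with respect to the three generating involutions.
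\end{proof}

\subsection{Chamber systems and buildings}

Let $D$ be a Coxeter diagram on a finite set $I$ with $|I|\geq 2$, with labels $m_{ij}\in[2,\infty]$ for $i\neq j$. We refer to \cite{abra,lectures} for the material recalled here.

\begin{definition}
A \emph{chamber system} over $I$ is a set $C$ of \emph{chambers} with an equivalence relation $\sim_i$ for each $i\in I$. The classes of $\sim_i$ are the \emph{$i$-panels}; panels of different types are always regarded as different. For $J\subseteq I$, a \emph{$J$-gallery} is a finite sequence of chambers in which any two consecutive terms are related by $\sim_j$ for some $j\in J$. A \emph{gallery} is an $I$-gallery. The \emph{$J$-residues} are the classes of chambers joined by $J$-galleries, and their \emph{rank} is $|J|$. The system is \emph{connected} if it has just one $I$-residue, and \emph{thick} if every panel has at least three chambers.
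\end{definition}

\begin{definition}
For $i\neq j$, let $\Gamma_{ij}(C)$ be the bipartite graph whose vertices are the $i$-panels and the $j$-panels, and whose edges are the chambers, each joining its $i$-panel to its $j$-panel. We identify the $\{i,j\}$-residues with the components of this graph. We call $C$ a \emph{partial system of type $D$} if each $\Gamma_{ij}(C)$ is a partial $m_{ij}$-gon. We call it a \emph{chamber system of type $D$} if each component of each $\Gamma_{ij}(C)$ is a generalised $m_{ij}$-gon.
\end{definition}

\begin{remark}\label{dictionary}
The chambers of a building of type $D$ form a connected thick chamber system of type $D$. This system determines the simplicial complex: the simplices of cotype $J$ correspond to the $J$-residues, ordered by reverse inclusion. We identify the two descriptions, and use two consequences.
\begin{enumerate}[(i)]
\item The rank $2$ residues, as graphs, are the links of the simplices of codimension $2$. So every isomorphism of buildings, type-preserving or not, maps rank $2$ residues isomorphically onto rank $2$ residues.
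\item If $i\notin J$, then distinct chambers of an $i$-panel lie in distinct $J$-residues. Indeed, they have different vertices of type $i$, whereas all chambers of a $J$-residue have the same one.
\end{enumerate}
As a countable structure, a building is its poset of simplices, with or without unary predicates for the types.
\end{remark}

\begin{definition}
Let $C$ be a connected chamber system of type $D$. Two galleries are \emph{homotopic} if one is obtained from the other by finitely many moves, each replacing a segment which is an $\{i,j\}$-gallery, for some $i\neq j$, by another $\{i,j\}$-gallery with the same ends. The \emph{universal $2$-cover} $\widetilde C$ consists of the homotopy classes of galleries starting at a base chamber. Here $[\gamma]\sim_i[\gamma']$ if $\gamma'$ is homotopic to $\gamma$ followed by a chamber in the $i$-panel of the last chamber of $\gamma$.
\end{definition}

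Up to isomorphism, $\widetilde C$ does not depend on the base chamber, so isomorphic systems have isomorphic covers. The map taking a gallery to its last chamber induces a surjection $\widetilde C\to C$, which maps each $\{i,j\}$-residue isomorphically onto an $\{i,j\}$-residue \cite[Ch.~4]{lectures}. Thus \emph{$C$ and $\widetilde C$ have the same $\{i,j\}$-residues up to isomorphism}. In particular, $\widetilde C$ is thick if $C$ is.

\begin{fact}[Tits \cite{tits_local}; see {\cite[Thm.~4.9]{lectures}}]\label{covering}
Suppose $D$ has no spherical subdiagram of rank $3$. If $C$ is a connected thick chamber system of type $D$, then $\widetilde C$ is a building of type $D$.
\end{fact}

Tits's theorem is stated for arbitrary $D$, under a hypothesis on the spherical residues of rank $3$ which is vacuous here.

\section{Generalised polygons}

In this section we code trees into partial $n$-gons, and then show how to complete all the graphs $\Gamma_{ij}(C)$ of a partial system at once.

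\subsection{The coding}

\begin{fact}[\cite{friedman}; see also {\cite[\S13.2]{gao}}]\label{trees}
The trees with domain $\omega$ are Borel complete.
\end{fact}

\begin{construction}\label{coding}
Let $T$ be a tree with domain $\omega$, and let $B$ be the rooted tree in which every vertex has two children. Subdivide each edge of $T$ by a midpoint. Join each midpoint to the root of a new copy of $B$, and join each vertex of $T$ to the roots of $\omega$ new copies of $B$. Call the resulting tree $T^*$. Its vertices of \emph{type $s$} are those at even distance from the vertices of $T$; the others have \emph{type $t$}.

Given $3\leq n<\omega$, fix once and for all a graph $H$ as in Lemma~\ref{girth} and a vertex $h\in H$. Let $A_T$ be obtained from $T^*$ by attaching at each vertex $v$ a new copy $H_v$ of $H$, with $h$ identified with $v$. Since $H$ is connected and bipartite, the types extend uniquely to a bipartition of $A_T$.
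\end{construction}

\begin{lemma}\label{coding_lemma}
\leavevmode
\begin{enumerate}[(i)]
\item The tree $T^*$ is thick and not biregular.
\item The graph $A_T$ is a connected partial $n$-gon and is equal to its core.
\item If $T\cong U$, then there are type-preserving isomorphisms $T^*\cong U^*$ and $A_T\cong A_U$.
\item If $T^*\cong U^*$ or $A_T\cong A_U$ as graphs, then $T\cong U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $T^*$ the vertices of $T$ have infinite valency and all others have valency $3$, including some at distance $2$ from $T$. This gives (i). Every cycle of $A_T$ lies in some $H_v$, and for each edge $uv$ of $T^*$ the subgraph $H_u\cup\{uv\}\cup H_v$ is finite and thick. This gives (ii). Item (iii) is immediate from the construction. For (iv), in both $T^*$ and $A_T$ the vertices of $T$ are exactly those of infinite valency, and two of them are adjacent in $T$ exactly when they are at distance $2$.
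\end{proof}

\subsection{The free completion}

\begin{construction}\label{completion}
Let $C$ be a partial system of type $D$. We obtain $C^+$ from $C$ by performing all of the following operations simultaneously.
\begin{enumerate}[(a)]
\item For each $i\in I$ and each $i$-panel of $C$, add one new chamber to that panel. For each type other than $i$, this chamber forms a new panel by itself.
\item For each $\{i,j\}$ with $m_{ij}<\infty$ and each unordered pair of vertices at distance $m_{ij}+1$ in $\Gamma_{ij}(C)$, join the two vertices by one new path of length $m_{ij}-1$, called an \emph{$\{i,j\}$-arc}. Its edges are new chambers, and its interior vertices are new panels, alternately of types $i$ and $j$. For each type other than $i$ and $j$, each of these chambers forms a new panel by itself.
\end{enumerate}
The types in (b) fit because $m_{ij}+1$ and $m_{ij}-1$ have the same parity. No two panels of $C$ are merged, so $\Gamma_{ij}(C)$ is a subgraph of $\Gamma_{ij}(C^+)$.
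\end{construction}

\begin{lemma}\label{step}
The system $C^+$ is a partial system of type $D$. If $m_{ij}\geq 3$, then every finite thick subgraph of $\Gamma_{ij}(C^+)$ lies in $\Gamma_{ij}(C)$.
\end{lemma}

\begin{proof}
Fix $i\neq j$ and put $m=m_{ij}$. A new chamber which is not on an $\{i,j\}$-arc is alone in its $i$-panel or alone in its $j$-panel. Hence, in $\Gamma_{ij}(C^+)$:
\begin{enumerate}[$(*)$]
\item every new edge either ends in a leaf or lies on an $\{i,j\}$-arc, and the interior vertices of these arcs have valency $2$.
\end{enumerate}
So a cycle of $\Gamma_{ij}(C^+)$ consists of old edges and whole $\{i,j\}$-arcs. If it contains no arc, as is always the case for $m=\infty$, then it is an old cycle. If it contains exactly one arc, then the rest of it is an old path between the ends of that arc, so its length is at least $(m-1)+(m+1)=2m$. Suppose it contains two arcs. These do not have the same pair of ends, so the cycle has a further edge. Its length is then even and greater than $2(m-1)$, hence at least $2m$. This proves the first claim.

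If $m\geq3$, then arcs have length at least $2$. By $(*)$, every new edge then has an end of valency at most $2$, and so it lies in no thick subgraph.
\end{proof}

We may therefore iterate. Put $C_0=C$ and $C_{r+1}=C_r^+$, and let $F(C)=\bigcup_{r<\omega}C_r$.

\begin{proposition}\label{free}
Let $C$ be a connected partial system of type $D$. Then $F(C)$ is a connected thick chamber system of type $D$. If $m_{ij}\geq3$, then $\Gamma_{ij}(F(C))$ and $\Gamma_{ij}(C)$ have the same core.
\end{proposition}

\begin{proof}
Each chamber of $C_{r+1}$ is joined to $C_r$ by a gallery, so $F(C)$ is connected. By (a), all its panels are infinite. Every finite subgraph of $\Gamma_{ij}(F(C))$ lies in some $\Gamma_{ij}(C_r)$. So Lemma~\ref{step} shows that $\Gamma_{ij}(F(C))$ is a partial $m_{ij}$-gon, and it also gives the claim about cores.

If $m_{ij}=\infty$, the components of $\Gamma_{ij}(F(C))$ are thus thick trees. Let $m=m_{ij}$ be finite, and suppose two vertices have distance $m+1$ in $\Gamma_{ij}(F(C))$. Then they have distance $m+1$ in some $\Gamma_{ij}(C_r)$, so by (b) they are joined by a path of length $m-1$ at the next stage, a contradiction. By Lemma~\ref{criterion}, every component is a generalised $m$-gon.
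\end{proof}

\section{Buildings}

From now on $D$ satisfies the hypotheses of the Main Theorem. We attach a building $\Delta_T$ of type $D$ to each tree $T$ with domain $\omega$, in one of two ways according to the labels of $D$.

\begin{notation}
Let $s,t\in J\subseteq I$ be distinct, and let $Y$ be a connected bipartite graph with vertices of types $s$ and $t$. We write $C_J(Y)$ for the following connected chamber system over $J$. Its chambers are the edges of $Y$. For $i\in\{s,t\}$, two edges are related by $\sim_i$ if they have the same end of type $i$. All other relations $\sim_i$ are equality. Then $\Gamma_{st}(C_J(Y))=Y$. Every other $\Gamma_{ij}(C_J(Y))$ is a forest, since each of its edges ends in a leaf.
\end{notation}

\subsection{Diagrams with a finite label greater than 2}

Suppose that $n=m_{st}$ satisfies $3\leq n<\infty$ for some $s,t\in I$, which we fix. By Lemma~\ref{coding_lemma}(ii), $C_I(A_T)$ is a partial system of type $D$. We let $\Delta_T$ be the universal $2$-cover of $F(C_I(A_T))$.

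\begin{proposition}\label{finite_case}
The system $\Delta_T$ is a building of type $D$. It has a rank $2$ residue with non-empty core and no cycle of length $4$, and the core of every such residue is isomorphic to $A_T$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{free} and Fact~\ref{covering}. For the second, it suffices to examine the $\{i,j\}$-residues of $F(C_I(A_T))$. If $m_{ij}=2$, they contain cycles of length $4$. If $m_{ij}\geq 3$, they do not, and Proposition~\ref{free} computes the core of $\Gamma_{ij}$. For $\{i,j\}\neq\{s,t\}$ it is the core of a forest, so it is empty. For $\{i,j\}=\{s,t\}$ it is $A_T$, which is connected and so lies in a single residue.
\end{proof}

\subsection{Right-angled diagrams}

In the remaining case all labels are $2$ or $\infty$, and we fix $s,t\in I$ with $m_{st}=\infty$. We start from the tree $T^*$ and add the other types one at a time. We write $D|J$ for the subdiagram on $J\subseteq I$.

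\begin{construction}\label{extension}
Let $s,t\in J\subseteq I$ and $k\in I\setminus J$, and let $\Delta$ be a building of type $D|J$. Put $N=\{i\in J: m_{ik}=2\}$. Let $G$ be the free product of copies $Z_R$ of $\mathbb Z/3$, one for each $N$-residue $R$ of $\Delta$. For a chamber $x\in R$ write $Z_x=Z_R$. We make $\Delta\times G$ a chamber system over $J\cup\{k\}$ by
\begin{align*}
(x,g)\sim_i(y,g')&\iff x\sim_i y\text{ and }g=g'\qquad(i\in J),\\
(x,g)\sim_k(y,g')&\iff x=y\text{ and }g^{-1}g'\in Z_x.
\end{align*}
\end{construction}

\begin{lemma}\label{extension_lemma}
The system $\Delta\times G$ is a connected thick chamber system of type $D|(J\cup\{k\})$. For distinct $i,j\in J$, its $\{i,j\}$-residues are copies of those of $\Delta$. For $i\in J$, its $\{i,k\}$-residues are biregular.
\end{lemma}

\begin{proof}
The $J$-residues are the copies $\Delta\times\{g\}$ of $\Delta$, and the $k$-panels are the sets $\{x\}\times gZ_x$. So the system is thick, and it is connected because the subgroups $Z_x$ generate $G$.

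It remains to examine the $\{i,k\}$-residue $S$ of a chamber $(x,g)$. Let $\pi$ be the $i$-panel of $x$. Then $S\subseteq\pi\times G$, so the $i$-panels of $S$ have $|\pi|$ chambers and its $k$-panels have $3$. Hence $S$ is biregular.

If $m_{ik}=2$, then $Z_y=Z_x$ for all $y\in\pi$. Thus $S=\pi\times gZ_x$, and its graph is complete bipartite, that is, a generalised $2$-gon.

If $m_{ik}=\infty$, then distinct chambers $y\in\pi$ give distinct free factors $Z_y$, by Remark~\ref{dictionary}(ii). A cycle in $S$ would give a closed gallery
\[
(x_1,g_0)\sim_k(x_1,g_1)\sim_i(x_2,g_1)\sim_k\dots\sim_k(x_r,g_r)\sim_i(x_1,g_0)
\]
with $r\geq1$ and consecutive chambers distinct. Then $g_r=g_0$, so the product of the elements $g_{l-1}^{-1}g_l\in Z_{x_l}\setminus\{1\}$, for $l=1,\dots,r$, is trivial. But consecutive terms lie in different free factors, which contradicts the normal form theorem for free products. So $S$ is a thick tree.
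\end{proof}

Since $T^*$ is a thick tree, $C_{\{s,t\}}(T^*)$ is a building of type $D|\{s,t\}$. Go through the elements $k$ of $I\setminus\{s,t\}$ in a fixed order, each time replacing the current building $\Delta$ by the universal $2$-cover of $\Delta\times G$. No subdiagram of $D$ contains a spherical subdiagram of rank $3$, so Fact~\ref{covering} applies at each step. Let $\Delta_T$ be the result. Lemma~\ref{extension_lemma} gives the following by induction.

\begin{proposition}\label{infinite_case}
The system $\Delta_T$ is a building of type $D$. Its $\{s,t\}$-residues are isomorphic to $T^*$, and all its other rank $2$ residues are biregular. \qed
\end{proposition}

\subsection{The Borel reduction}

\begin{proof}[Proof of the Main Theorem]
By Fact~\ref{trees}, it suffices to show that $T\mapsto\Delta_T$ is a Borel reduction.

\smallskip\noindent
\emph{If $T\cong U$, then there is a type-preserving isomorphism $\Delta_T\cong\Delta_U$.} By Lemma~\ref{coding_lemma}(iii), the initial chamber systems are isomorphic. An isomorphism of partial systems matches the panels and the pairs of panels used in Construction~\ref{completion}, so it extends to each stage of the free completion. An isomorphism of buildings in Construction~\ref{extension} matches the $N$-residues, so it induces isomorphisms of the groups $G$ and of the systems $\Delta\times G$. Finally, isomorphic systems have isomorphic universal $2$-covers.

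\smallskip\noindent
\emph{If $\Delta_T\cong\Delta_U$ as simplicial complexes, then $T\cong U$.} By Remark~\ref{dictionary}(i), the two buildings have the same rank $2$ residues up to graph isomorphism. In the first case, Proposition~\ref{finite_case} gives $A_T\cong A_U$. In the right-angled case, we compare the residues which are not biregular: Proposition~\ref{infinite_case} and Lemma~\ref{coding_lemma}(i) give $T^*\cong U^*$. In both cases $T\cong U$ by Lemma~\ref{coding_lemma}(iv).

\smallskip\noindent
\emph{The map is Borel.} We give the elements of each structure built above finite names, drawn from a countable set which does not depend on $T$ and which we order in type $\omega$. An element may have several names.
\begin{itemize}
\item A vertex or edge of $T^*$ or $A_T$ is named by the place where its piece was attached, together with its position in that piece.
\item A residue, and in particular a panel or a simplex, is named by its type and one of its chambers.
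\item A new chamber of $C_{r+1}$ is named by $r$ together with its panel in case (a), or with $\{i,j\}$, the ends of its arc and its position on the arc in case (b).
\item An element of $G$ is named by a word in the generators of the groups $Z_x$, and a chamber of $\Delta\times G$ by a pair of names.
\item A chamber of a universal $2$-cover is named by a gallery starting at the chamber with least name.
\end{itemize}
For fixed $a$ and $b$, consider the conditions ``$a$ names an element'', ``$a$ and $b$ name the same element'', and ``the elements named by $a$ and $b$ are in a given basic relation''. Each is obtained from such conditions for the preceding structures by Boolean operations and by quantification over finite sequences of names (paths, galleries, reductions of words, homotopies). By induction, each defines a Borel set of trees $T$. The building $\Delta_T$ is infinite, so listing its simplices in the order of their least names gives a copy of $\Delta_T$ with domain $\omega$ which is a Borel function of $T$.

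\smallskip\noindent
Finally, let $I=\{s,t\}$ and $m_{st}=n$ with $3\leq n<\omega$. Then $\Delta_T$ is the flag complex of the generalised $n$-gon $\Gamma_{st}(\Delta_T)$. Listing only its vertices gives a Borel reduction from trees to generalised $n$-gons with domain $\omega$.
\end{proof}

\end{document}
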